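# A Bernstein–von Mises theorem and a phase transition in Bayesian log-concave density estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mariucci, Ray and Szabó introduced an exponentiated Dirichlet process mixture prior for log-concave densities. They asked whether its pointwise credible intervals are reliable, and whether the posterior of the mode is asymptotically Gaussian. We answer both questions by finding the local limit of the posterior at a point where the log-density is smooth and strictly curved. The answer depends on the intensity $n^{\rho}$ of the base measure and changes at $\rho=1/5$. Above this threshold, up to an explicit undersmoothing bound, Bernstein–von Mises theorems hold for the density and for the mode. Credible intervals are then conservative, become asymptotically exact after a universal rescaling, and shrink faster than the error of the maximum likelihood estimator. Below the threshold, which includes the original prior, the posterior collapses onto a randomly shifted lattice of knots and credible intervals have coverage tending to zero.

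## 1 Introduction

Log-concavity is a widely used shape constraint in density estimation, and local inference under it has so far relied mainly on the maximum likelihood estimator (MLE). At a point of nonzero curvature the MLE converges at rate $n^{-2/5}$ and its mode at rate $n^{-1/5}$, with non-Gaussian limits [2]. Confidence intervals for the mode have been built from likelihood ratios [9] and from locally normalized errors [8]. Both constructions use simulated critical values.

A Bayesian approach was proposed by Mariucci, Ray and Szabó [14], who exponentiate a Dirichlet process mixture of concave functions. They proved that the posterior contracts in Hellinger distance at the minimax rate up to a logarithm. In their simulations, pointwise credible intervals had reasonable coverage and the posterior of the mode looked non-Gaussian. They left open the frequentist validity of these intervals and the limiting shape of the posterior of the mode.

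We resolve both questions. Let $M_n=n^{\rho+o(1)}$ be the density of the Dirichlet base measure at the point of interest.

* If $\rho>1/5$, subject to an undersmoothing bound, the marginal posteriors of the density and of the mode are asymptotically normal. Nominal 95% intervals have limiting coverage 97.6% and 99.99% respectively. Shrinking them by the factors $\sqrt3/2$ and $1/2$ gives exact asymptotic coverage.
* If $\rho<1/5$, the knots of a posterior draw locally form a lattice, with explicit spacing $h\asymp(\log n/n)^{1/5}$ and a position determined by the data. The rescaled posterior of the mode approaches a point mass at a uniformly distributed location, and coverage tends to zero.

The prior of [14] therefore fails at uncertainty quantification, but increasing one hyperparameter repairs it. Every posterior draw remains log-concave.

We know of no earlier limit law for a posterior under log-concavity. For Dirichlet mixtures modelling a monotone density, Salomond [18] obtained pointwise rates and Martin [15] observed undercoverage numerically. The coverage theorems of Chakraborty and Ghosal [5] and Wang and Ghosal [23] concern unconstrained posteriors that are subsequently mapped to monotone functions. Cui and Walker [6] study a martingale posterior built from the log-concave MLE. Without shape constraints, Yoo and Ghosal [24] give credible sets for a mode, and Shang and Cheng [19] give Gaussian approximations under Gaussian priors. The kernel in our Gaussian limit is Silverman's equivalent kernel for cubic smoothing splines [20], and the resulting overcoverage is familiar from that setting [16, 22].

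The proofs rest on the observation that, given a draw outside an interval, its posterior law inside has an explicit local form. A multiscale comparison argument turns this into local contraction. For $\rho>1/5$ we then combine the Laplace transform method [4] with the multiplicative quasi-invariance of the gamma process [21]. For $\rho<1/5$ we adapt two ideas from statistical mechanics: Pfister's proof of the Mermin–Wagner theorem [17], and Gaussian integration by parts in the disorder [1, 3].

Section 2 states the results and Section 3 discusses their scope. Section 4 contains the main proofs, and Section 5 proves the technical results.

*Notation.* We write $X=(X_1,\dots,X_n)$, $\Phi$ for the standard normal distribution function, $d_H$ for the Hellinger distance and $m(f)$ for the smallest mode of $f$. Derivatives of concave functions are right derivatives. The positive constants $c,C$ do not depend on $n$ and may change from line to line. The symbol $\tilde O$ hides powers of $\log n$.

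## 2 Main results

Let $X_1,\dots,X_n$ be i.i.d. from an upper semi-continuous log-concave density $f_0=e^{\phi_0}$. Fix $x_0$ in the interior of its support. Our only smoothness assumption is local.

**(A)** Near $x_0$, the function $k=-\phi_0''$ exists and is Hölder continuous of order $\nu\in(0,1]$, and $\kappa=k(x_0)>0$.

The prior $\Pi$ of [14] is the law of $f=e^W/\int e^W$ on $[a_n,b_n]$, where
$$
W(x)=\gamma_1\int_0^{b_n-a_n}\frac{u\wedge(x-a_n)}{u}\,dP(u)-\gamma_2(x-a_n).\tag{1}
$$
Here $P\sim DP(H_n)$, $\gamma_1\ge0$ and $\gamma_2\in\mathbb R$ are independent, and $\gamma_1,\gamma_2$ have fixed densities bounded below by $ce^{-C|x|^{1/4}}$. We assume the following.

**(P1)** Either $[a_n,b_n]$ is fixed and contains the support of $f_0$, or $-a_n,b_n\gg\log n$ and $b_n-a_n\lesssim n^{2/5}$.

**(P2)** $H_n$ has total mass $o(n/\log n)$ and a Lebesgue density that is at least $n^{-C}$ on $[0,b_n-a_n]$. For $x$ in a fixed neighbourhood of $x_0$, this density at $x-a_n$ equals $M_n\eta_n(x)$. Here $\eta_n(x_0)=1$, the functions $\log\eta_n$ are uniformly Lipschitz, and $\log M_n/\log n\to\rho\in\mathbb R$.

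The basic example is $H_n=M_n\times$ Lebesgue measure. A fixed smooth base measure on a fixed interval gives $\rho=0$, as does the uniform distribution on an interval of polylogarithmic length.

**Theorem 1.** *Assume (A), (P1), (P2) and*
$$
\frac15<\rho<\frac{1+2\nu}{5+2\nu}.
$$
*Set $\ell=\{M_n/(nf_0(x_0)\kappa^2)\}^{1/4}$ and $\sigma^2=2^{-3/2}$. There are random variables $Z_{0,n}\rightsquigarrow N(0,3\sigma^2/4)$ and $Z_{1,n}\rightsquigarrow N(0,\sigma^2/4)$ such that, in $P_{f_0}^n$-probability,*
$$
\sup_z\Big|\Pi\Big(\sqrt{\tfrac{n\ell}{f_0(x_0)}}\,\{f(x_0)-f_0(x_0)\}\le z\,\Big|\,X\Big)-\Phi\Big(\frac{z-Z_{0,n}}\sigma\Big)\Big|\to0
$$
*and, if $x_0$ is the mode of $f_0$,*
$$
\sup_z\Big|\Pi\Big(\sqrt{\tfrac{M_n}{\ell}}\,\{m(f)-x_0\}\le z\,\Big|\,X\Big)-\Phi\Big(\frac{z-Z_{1,n}}\sigma\Big)\Big|\to0 .
$$

**Corollary 1.** *In the setting of Theorem 1, let $z_\alpha=\Phi^{-1}(1-\alpha/2)$. The equal-tailed $(1-\alpha)$-credible intervals for $f(x_0)$ and for the mode have limiting coverage*
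$$
2\Phi(2z_\alpha/\sqrt3)-1\qquad\text{and}\qquad2\Phi(2z_\alpha)-1 .
$$
*If they are shrunk about the posterior median by the factors $\sqrt3/2$ and $1/2$ respectively, both have limiting coverage $1-\alpha$.*

Computing these intervals requires no estimate of $\kappa$. Their lengths are $n^{-(3+\rho)/8+o(1)}$ and $n^{-(1+3\rho)/8+o(1)}$, polynomially smaller than the corresponding errors $n^{-2/5}$ and $n^{-1/5}$ of the MLE. As $\rho$ approaches its upper bound, the exponents approach $s/(2s+1)$ and $(s-1)/(2s+1)$ with $s=2+\nu$. These are the usual minimax exponents for smoothness $s$.

We turn to the other side of the threshold. Let $\Xi$ be the 1-periodic function with
$$
\Xi(u)=\tfrac12\big(u^2-u+\tfrac16\big),\qquad0\le u\le1 .
$$

**Theorem 2.** *Assume (A), (P1), (P2) and $\rho<1/5$. Set*
$$
h=\Big(\frac{72(1-5\rho)\log n}{nf_0(x_0)\kappa^2}\Big)^{1/5}.
$$
*There are statistics $U_n\rightsquigarrow\mathrm{Uniform}[-\tfrac12,\tfrac12]$ such that, for all $R,\varepsilon>0$,*
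$$
\Pi\Big(\sup_{|u|\le R}\Big|\frac{\log(f/f_0)(x_0+hu)}{\kappa h^2}-\Xi(u-U_n)\Big|>\varepsilon\,\Big|\,X\Big)\to0
$$
*in $P_{f_0}^n$-probability. If $x_0$ is the mode of $f_0$, then also*
$$
\Pi\big(|m(f)-x_0-hU_n|>\varepsilon h\,\big|\,X\big)\to0 .
$$

**Corollary 2.** *In the setting of Theorem 2, the equal-tailed credible intervals of any fixed level for $f(x_0)$ and for the mode have coverage tending to zero. This remains true after dilation about the posterior median by any fixed factor. Moreover, for some $c>0$,*
$$
\Pi\big(d_H(f,f_0)\le c(\log n/n)^{2/5}\,\big|\,X\big)\to0\quad\text{in }P_{f_0}^n\text{-probability}.
$$

In particular, a logarithmic factor in the contraction rate of [14] is unavoidable.

## 3 Discussion

The threshold has a simple explanation. A priori, a window of width $n^{-1/5}$ contains about $M_nn^{-1/5}$ knots of relevant size. When this number is large, the knots average out and the prior acts locally like the Gaussian prior behind a smoothing spline. When it is small, each knot costs a multiple of $\log n$ in log-prior. The posterior then uses few knots and places them as an optimal approximation would, so that approximation error dominates posterior spread.

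The second effect is driven by $\log n$ and develops slowly. For the standard normal density at its mode, with $\rho=0$ and $n=2500$, the spacing $h$ is still about $0.9$. Theorem 2 thus does not conflict with the moderate-sample simulations in [14].

Our results are for fixed $f_0$, and the admissible range of $\rho$ in Theorem 1 depends on a lower bound for $\nu$. We do not treat the critical case $\rho=1/5$, a hyperprior on $M_n$, or the truncated and empirical Bayes variants in [14].

## 4 Proofs

### 4.1 The local form of the posterior

Take $x_0=0$ and write $M,\eta$ for $M_n,\eta_n$. Fix $V=(-3r_0,3r_0]$ so small that (A), (P2) and $k\ge\kappa/2$ hold on a neighbourhood of its closure.

**Lemma 1.** *On each compact subset of the interior of the support of $f_0$, $\log f\to\phi_0$ uniformly, in posterior probability.*

The proof is in Section 5.1.

We remove the normalizing constant with a latent gamma variable, as in [11]. Let $\Gamma_n\sim\mathrm{Gamma}(n,1)$ be independent of $f$, and put $\phi=\log f+\log(\Gamma_n/n)$. The added term is $O_P(n^{-1/2})$, which is negligible in both theorems. Now $\phi=W+\phi(a_n)$, and its posterior law is proportional to
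$$
\exp\Big\{\sum_i\phi(X_i)-n\int e^\phi\Big\}\,d\Pi(W)\,d\phi(a_n).
$$
Set $v=\phi-\phi_0$ and $\mu=-\phi''$, so that $dv'=k\,dx-d\mu$ on $V$. Let $G=n(\mathbb F_n-F_0)$, where $\mathbb F_n$ and $F_0$ are the empirical and true distribution functions. For an interval $I=(p,p']\subset V$, define
$$
\mathcal H_I=n\int_I(e^v-1-v)f_0-\int_Iv\,dG,\qquad \mathbf z_I=\Big(\mu(I),\int_Ix\,d\mu\Big).
$$
We interpret $\int v\,dG$ by integration by parts, so that it also makes sense for other bounded functions $G$.

For a positive function $g$, let $Q_g$ be the law of $\mu=\sum s_i\delta_{x_i}$ on $I$, where the points $(x_i,s_i)$ form a Poisson process with intensity $M\eta(x)s^{-1}e^{-g(x)s}\,dx\,ds$. Define the $\sigma$-finite measure $\Lambda_I=e^{\mu(I)}Q_1$. We use three standard facts [10, 13, 21].

**(G1)** $\Lambda_I$ is a constant multiple of $e^{\int g\,d\mu}Q_g$. If $g$ is constant on a subinterval $A$, then under $Q_g$ the mass $\mu(A)$ is gamma with shape $M\int_A\eta$ and rate $g$. It is independent of $\mu|_A/\mu(A)$, which is a Dirichlet process.

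**(G2)** For bounded $\psi$ with $\inf\psi>-1$, the image of a set under $\mu\mapsto(1+\psi)\mu$ has $\Lambda_I$-measure $\exp\{M\int\eta\log(1+\psi)\}$ times that of the set.

**(G3)** Mecke's formula holds: integrating a sum over atoms against $\Lambda_I$ is the same as adding one atom with intensity $M\eta(x)s^{-1}dx\,ds$. The analogous statement holds for $Q_g$ with its intensity.

We also use an elementary Jacobian.

**(G4)** Let $\mu=\sum_{j=1}^qs_j\delta_{u_j}$ with fixed $u_1<\dots<u_q$, and fix $\phi(p),\phi'(p)$. The map $(s_j)\mapsto(\phi(u_2),\dots,\phi(u_{q-1}),\mathbf z_I)$ is affine with absolute determinant $\prod_{j<q}(u_{j+1}-u_j)$.

Indeed, $\mathbf z_I$ is related to $(\phi(u_q),\phi'(p'))$ by a map of absolute determinant one, after which the system is triangular.

Disintegrate $\Lambda_I=\int\Lambda_I^{\mathbf z}\,d\mathbf z$ with respect to $\mathbf z_I$, and do the same for $Q_g$.

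**Lemma 2.** *Given $\phi$ outside $I$, the posterior law of $\mu|_I$ is proportional to $e^{-\mathcal H_I}\Lambda_I^{\mathbf z}$, where $\mathbf z=\mathbf z_I$ is determined by $\phi$ outside $I$.*

*Proof.* By (1), $\mu$ is the translate of $\gamma_1P(du)/u$, and $\gamma_1=\int(x-a_n)\,d\mu$. If $\gamma_1$ were $\mathrm{Gamma}(H_n(\mathbb R),1)$, then $\mu|_I$ would be independent of $\mu|_{I^c}$ and have law $Q_g$ with $g(x)=x-a_n$. The actual prior differs from this by a density that is a function of $\gamma_1$. Both $\gamma_1$ and $\int_Ig\,d\mu$ depend on $\mu|_I$ only through $\mathbf z_I$.

The same is true of $\phi$ outside $I$, because the kernel $u\wedge(x-a_n)$ is affine in $u\in I-a_n$ when $x\notin I$. Finally, the contribution of $I$ to the log-likelihood is $-\mathcal H_I$ plus a constant. ∎

Consequently, a transformation of $\mu|_I$ that preserves $\mathbf z_I$ affects the posterior only through $\mathcal H_I$ and $\Lambda_I$.

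Define $\ell$ as in Theorem 1 in both regimes. When $\rho>1/5$, define the auxiliary scale $h=(\log n/n)^{1/5}\vee(M/n)^{1/(4-\nu)}$. Put $\theta=Mh$. In both regimes,
$$
\log n\lesssim nh^5,\qquad M\lesssim nh^{4-\nu}.\tag{2}
$$
If $\rho<1/5$, then $\theta\le n^{-c}$ and $\ell=o(h)$. If $\rho>1/5$, then $\theta\ge n^c$ and $h\le n^{-c}\ell$. By Bernstein's inequality and (2), with probability tending to one,
$$
|G(x)-G(y)|\le C_0nh^3\qquad\text{for }x,y\in V,\ |x-y|\le h.\tag{3}
$$
Let $\mathcal O$ be the event that $|v|\le\delta_0^2$ and $|v'|\le\delta_0$ at both endpoints of $V$, where $\delta_0$ is a small constant. By Lemma 1 and concavity, its posterior probability tends to one.

**Proposition 1.** *Let $G$ be any function satisfying (3). Given $\phi$ outside $V$, let $\phi$ have the law in Lemma 2. On $\mathcal O$, with conditional probability at least $1-n^{-5}$, the following holds throughout $[-r_0,r_0]$:*
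$$
\frac{|v|}{h^2}+\frac{|v'|}{h}\le C\quad\text{if }\rho<\tfrac15,\qquad\qquad\frac{|v|}{\ell^2}+\frac{|v'|}{\ell}\le n^{-c}\quad\text{if }\rho>\tfrac15 .
$$

The proof is in Section 5.2.

We now rescale, taking $\Delta=\ell$ for Theorem 1 and $\Delta=h$ for Theorem 2. Put
$$
\xi(u)=\frac{v(\Delta u)}{\kappa\Delta^2},\qquad N=nf_0(0)\kappa^2\Delta^5,\qquad d\mathbb B(u)=\frac{dG(\Delta u)}{\sqrt{nf_0(0)\Delta}},\qquad L=\log^2n .
$$
We measure locations in units of $\Delta$ and masses in units of $\kappa\Delta$. Then $d\xi'=\tilde k\,du-d\mu$, the intensity in (G3) is $M\Delta\,\tilde\eta(u)s^{-1}du\,ds$, and $\int v\,dG=\sqrt N\int\xi\,d\mathbb B$. For $|u|\le L^2$, each of $\tilde k$, $\tilde\eta$ and $f_0(\Delta u)/f_0(0)$ equals $1+\tilde O(\Delta^\nu)$.

### 4.2 Proof of Theorem 1

Here $N=M\ell\ge n^c$, and the upper bound on $\rho$ gives
$$
\sqrt N\,\ell^\nu\le n^{-c}.\tag{4}
$$
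We work on the event, of probability tending to one, that (3) holds and $|\mathbb B-\mathbb B(0)|\le\log^3n$ on $[-L^2,L^2]$.

Let $K(u)=\frac12e^{-|u|/\sqrt2}\sin(|u|/\sqrt2+\pi/4)$. Its Fourier transform is $(1+\omega^4)^{-1}$, so $K+K''''$ is the Dirac mass at zero. Parseval's identity gives
$$
\int(K^2+K''^2)=\int(K'^2+K'''^2)=\sigma^2,\qquad\int K^2=\tfrac34\sigma^2,\qquad\int K'^2=\tfrac14\sigma^2.\tag{5}
$$
Let $|y|\le L^2/2$, and let $T$ be either $\xi(y)$ or $\xi'(y)$. Accordingly, let $J$ be $K(\cdot-y)$ or $-K'(\cdot-y)$, multiplied by a smooth cutoff that equals one within distance $L-1$ of $y$ and vanishes beyond distance $L$. Then $J$ is $C^1$, and $J''$ has uniformly bounded variation. Put $Z_T=\int J\,d\mathbb B=\tilde O(1)$ and
$$
\mathcal G_\delta=\{|\xi|+|\xi'|\le\delta\text{ on }[y-2L,y+2L]\}.
$$
For $\delta\le1$, integration by parts gives, almost surely on $\mathcal G_\delta$,
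$$
\int J''\,d\xi'=T-\int J\xi+O(e^{-L/2}).\tag{6}
$$

**Lemma 3.** *Fix $t\in\mathbb R$ and let $N^{-1/3}\le\delta\le n^{-c}$. Uniformly in $y$, with $\varepsilon=\tilde O(\sqrt N\delta^2)+o(1)$,*
$$
e^{-\varepsilon}\,\Pi(\mathcal G_{\delta/2}\mid X)\le\int_{\mathcal G_\delta}e^{t(\sqrt NT-Z_T)-t^2\sigma^2/2}\,d\Pi(\cdot\mid X)\le e^{\varepsilon}.
$$

*Proof.* Translate so that $y=0$. Put $\lambda=t/\sqrt N$, $A_1=(L,L+1]$ and $A_2=(L+2,L+3]$. On $\mathcal G_\delta$, define the map
$$
S:\mu\mapsto(1+\Psi)\mu,\qquad\Psi=\lambda J''+c_11_{A_1}+c_21_{A_2},
$$
where $c_1,c_2$ solve
$$
\int\Psi\,d\mu=\int u\Psi\,d\mu=0.\tag{7}
$$
Thus $S$ leaves $\phi$ unchanged outside $[-L,L+3]$.

We have $\int J''du=\int uJ''du=0$ and $d\mu-du=(\tilde k-1)du-d\xi'$. Also $\ell^\nu\le\delta$ by (4). Integrating by parts, the two integrals of $\lambda J''$ in (7) are $\tilde O(|\lambda|\delta)$. The masses $\mu(A_j)$ are $1+o(1)$ and their barycentres are at least one apart, so $c_j=\tilde O(|\lambda|\delta)$. The same calculation shows that $S$ replaces $\xi$ by $\xi-D$, where $D''=\Psi\mu$ and
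$$
|D-\lambda J|+|D'-\lambda J'|=\tilde O(|\lambda|\delta).\tag{8}
$$

Given $\mu|_{[-L,L]}$ and the normalized restrictions of $\mu$ to $A_1$ and $A_2$, equation (7) determines the products $c_j\mu(A_j)$. So $S$ multiplies $\mu|_{[-L,L]}$ by a fixed function and then translates the two masses $\mu(A_j)$. In particular, $S$ is injective. By (G1), (G2) and Lemma 2,
$$
\Pi(S\mathcal G_\delta\mid X)=\int_{\mathcal G_\delta}\frac{\exp\{N\int\tilde\eta\log(1+\Psi)+\mathcal H(\xi)-\mathcal H(\xi-D)\}}{(1+c_1)(1+c_2)}\,d\Pi(\cdot\mid X).\tag{9}
$$

The first equation in (7) says that $\int\tilde k\Psi=\int\Psi\,d\xi'$. Expanding the logarithm and using (4) and (6), we obtain
$$
\begin{aligned}
N\int\tilde\eta\log(1+\Psi)&=N\int\Psi\,d\xi'-\frac{t^2}2\int J''^2+o(1)\\
&=t\sqrt N\Big(T-\int J\xi\Big)-\frac{t^2}2\int J''^2+\tilde O(\sqrt N\delta^2)+o(1).
\end{aligned}
$$
By (4) and (8),
$$
\begin{aligned}
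\mathcal H(\xi)-\mathcal H(\xi-D)&=N\int\big(\xi D-\tfrac12D^2\big)-\sqrt N\int D\,d\mathbb B+o(1)\\
&=t\sqrt N\int J\xi-\frac{t^2}2\int J^2-tZ_T+\tilde O(\sqrt N\delta^2)+o(1).
\end{aligned}
$$
The terms in $\int J\xi$ cancel. By (5), the integrand in (9) equals the integrand in the lemma up to a factor between $e^{-\varepsilon}$ and $e^{\varepsilon}$.

It remains to check that $S\mathcal G_\delta\supset\mathcal G_{\delta/2}$. The inverse of $S$ is given by the same construction with $(1+\lambda J'')^{-1}-1$ in place of $\lambda J''$. On $\mathcal G_{\delta/2}$ it changes $\xi$ and $\xi'$ by $\tilde O(N^{-1/2})=o(\delta)$, as required. ∎

We first use the lemma to improve Proposition 1. Suppose that, with posterior probability tending to one, $|\xi|+|\xi'|\le\delta$ on some interval. Take $t=\pm1$ in the upper bound and apply Markov's inequality. Outside a subset of $\mathcal G_\delta$ of posterior probability $n^{-10}$,
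$$
|\xi(y)|+|\xi'(y)|=\tilde O(\delta^2+N^{-1/2}).
$$
Take a union bound over $y\in n^{-1}\mathbb Z$, and interpolate using the fact that $\xi'(u)-2u$ is decreasing. This replaces $\delta$ by $\delta^{3/2}\vee N^{-1/3}$ on an interval shorter by $O(L)$. Starting from $\delta=n^{-c}$ on $[-L^2/2,L^2/2]$, a bounded number of steps gives $|\xi|+|\xi'|\le N^{-1/3}$ on $[-3L,3L]$.

Now apply Lemma 3 with $\delta=2N^{-1/3}$ and any sequence $y\to0$. For every $t$, the restricted posterior Laplace transform of $\sqrt NT-Z_T$ converges in probability to $e^{t^2\sigma^2/2}$. Its posterior law therefore converges to $N(0,\sigma^2)$, weakly in probability.

Put $Z_{0,n}=Z_{\xi(0)}$ and $Z_{1,n}=Z_{\xi'(0)}$. Their limits follow from (5) and the Lindeberg theorem. Since $v(0)=\{nf_0(0)\ell\}^{-1/2}\sqrt N\xi(0)$, the first assertion follows.

Suppose that $0$ is the mode, fix $z$, and put $y=z/\sqrt N$. Then
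$$
m(f)\le\ell y\iff\phi'(\ell y)\le0\iff\sqrt N\xi'(y)\le\sqrt N\int_0^y\tilde k=z+o(1).
$$
The variance of $Z_{\xi'(y)}-Z_{1,n}$ tends to zero, and $\sqrt N/\ell=\sqrt{M/\ell}$. This proves the second assertion for each $z$. Uniformity follows from monotonicity and the tightness of $Z_{1,n}$. ∎

### 4.3 Proof of Theorem 2

Put $\beta=\log(1/\theta)=(\frac15-\rho+o(1))\log n$, so that $N=(360+o(1))\beta$. Let $\mathcal W=(-2L,2L]$ and $\omega=\log^{1/4}n$.

**Step 1: Gaussian noise and the structure of the knots.** Normalize $\mathbb B(-2L)=0$ and put $\zeta=\mathbb B(2L)$. Let $\mathcal X$ be the unordered collection of observations outside $h\mathcal W$, which determines $\zeta$.

By the Komlós–Major–Tusnády theorem [12], the uniform empirical process of $q$ points can be coupled with a Brownian bridge with uniform error $O_P(q^{-1/2}\log q)$. Apply this conditionally on $\mathcal X$ to the observations in the window, whose density is constant up to a factor $1+\tilde O(h)$. We obtain a Brownian motion $B$ started at time $-2L$ and independent of $\mathcal X$ such that, with probability tending to one,
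$$
\sup_{\mathcal W}|\mathbb B-B^\zeta|\le n^{-c},\qquad B^\zeta(u)=B(u)+\{\zeta-B(2L)\}\frac{u+2L}{4L}.
$$

Let $\tilde\Pi_B$ be the unnormalized posterior restricted to $\mathcal O$, with $\mathbb B$ replaced by $B^\zeta$ on $\mathcal W$. Let $\Pi_B$ be its normalization. Both depend only on $(\mathcal X,B)$.

Call $B$ *regular* if its oscillation on each unit interval is at most $\omega$ and $|B(2L)|\le\omega\sqrt L$. This fails with probability $O(Le^{-c\omega^2})$, which is smaller than every power of $1/\log n$. We may restrict to those $\mathcal X$ contained in $[a_n,b_n]$ for which $|\zeta|\le\omega\sqrt L$ and (3) holds on each side of the window. All estimates below are uniform in such $\mathcal X$.

For regular $B$, the modified function $G$ satisfies (3) with a larger constant. By Proposition 1, the event
$$
\mathcal E=\{|\xi|+|\xi'|\le C_*\text{ on the closure of }\mathcal W\}
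$$
has $\Pi_B$-probability at least $1-n^{-5}$. On any event of this form,
$$
\mathcal H_{\mathcal W}=\frac N2\int_{\mathcal W}\xi^2-\sqrt N\int_{\mathcal W}\xi\,dB^\zeta+o(1).\tag{10}
$$
On $\mathcal O\cap\mathcal E$, the unnormalized log-densities of $\Pi_B$ and the true posterior differ by $o(1)$. The total variation distance between the two therefore tends to zero in probability, and it suffices to study $\Pi_B$.

Call an atom of $\mu$ *large* if its rescaled mass is at least $1/n$, and *small* otherwise. The following two lemmas are proved in Section 5.3.

**Lemma 4.** *There are constants $c_*,C$ such that, uniformly over regular $B$, the following event $\mathcal S\subset\mathcal E$ has $\Pi_B$-probability tending to one. The masses of the large atoms in $\mathcal W$, and the gaps between consecutive ones, lie in $[c_*,C]$. Each subinterval of length $C$ contains a large atom. The small atoms in $\mathcal W$ have total mass at most $n^{-1/2}$.*

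**Lemma 5.** *Let $\mathcal N_R$ be the number of large atoms in $(-R,R]$. There is a constant $C'$ such that, for every sufficiently large fixed integer $R$ and uniformly over regular $B$,*
$$
\Pi_B\Big(180\int_{-R}^R\xi^2+\mathcal N_R>\tfrac52R+C'\Big)\to0 .
$$

Draw $(\mathcal X,B)$ and then draw $\xi$ from $\Pi_B$. The laws of $\xi$ are tight for locally uniform convergence. By Lemma 4, any subsequential limit $\xi_\infty$ satisfies $\xi_\infty''=1-\sum_js_j\delta_{u_j}$, with masses and gaps in $[c_*,C]$.

**Step 2: every limit is stationary.** We deform the knots and the noise together. Let $\chi$ be smooth, equal to one on $[-\frac12,\frac12]$ and zero outside $[-1,1]$. Let $\tau_t$ be the flow of $\dot u=\chi(u/L)$. By scaling,
$$
\partial_t^j\partial_u^i\tau_t=O(L^{1-i-j}),\qquad j\ge1,\ i\ge0.\tag{11}
$$
Define $B_t$ by
$$
\int g\,dB_t=\int(g\circ\tau_t)\sqrt{\tau_t'}\,dB .
$$
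Each $B_t$ is a Brownian motion, and $(B_t)_s=B_{t+s}$. Fix $t$. The variance of $B_{\pm t}(2L)-B(2L)$ is $O(1/L)$. Hence, outside an event whose probability is smaller than every power of $1/\log n$, the paths $B$ and $B_{\pm t}$ are regular and
$$
|B_{\pm t}(2L)-B(2L)|\le\omega/\sqrt L.\tag{12}
$$

On $\mathcal S$, let $(u_j,s_j)_{j\le q}$ be the large atoms in order. Let $\bar\xi$ solve $\bar\xi''=1-\sum s_j\delta_{u_j}$ on $\mathcal W$, with the same value and slope as $\xi$ at $-2L$. Then $\xi-\bar\xi$ and its derivative are $O(n^{-c})$. With $y_j=\bar\xi(u_j)$ and $d_j=u_{j+1}-u_j$,
$$
\begin{aligned}
\bar\xi(u_j+\lambda d_j)&=(1-\lambda)y_j+\lambda y_{j+1}-\tfrac12d_j^2\lambda(1-\lambda),\qquad0\le\lambda\le1,\\
s_j&=\frac{d_{j-1}+d_j}2+\frac{y_j-y_{j-1}}{d_{j-1}}-\frac{y_{j+1}-y_j}{d_j}.
\end{aligned}\tag{13}
$$
Let $T_t$ replace each $u_j$ by $\tau_t(u_j)$ while keeping the $y_j$ and the small atoms fixed. Write $d_j(t)$, $s_j(t)$ and $\bar\xi_t$ for the transformed quantities. The map $T_t$ is injective and leaves $\phi$ unchanged near the ends of $\mathcal W$ and outside it. It changes gaps and masses by $O(1/L)$, so large atoms remain large.

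Condition on the small atoms, on $q$ and on $\phi$ outside $\mathcal W$. By (G4), in the coordinates $(u_1,\dots,u_q,y_2,\dots,y_{q-1})$ the reference measure has density proportional to $\prod_j\tilde\eta(u_j)/(s_jd_j)$, where $d_q=1$. Using (10), for $A\subset\mathcal S$ we get
$$
\tilde\Pi_{B_t}(T_tA)=\int_Ae^{E_t-E_0+o(1)}\,d\tilde\Pi_B,
$$
where
$$
\begin{aligned}
E_t={}&\sum_j\log\frac{\tau_t'(u_j)}{s_j(t)d_j(t)}-\frac N2\int\bar\xi_t^2+\sqrt N\int(\bar\xi_t\circ\tau_t)\sqrt{\tau_t'}\,dB\\
&+\sqrt N\,\frac{\zeta-B_t(2L)}{4L}\int\bar\xi_t .
\end{aligned}
$$

By (11) and (13), each gap contributes $O(L^{-2})$ to the second $t$-derivatives of the sum and of $\int\bar\xi_t^2$. There are $O(L)$ gaps. The function $\partial_t^2\{(\bar\xi_t\circ\tau_t)\sqrt{\tau_t'}\}$ is continuous in $u$, and both it and its $u$-derivative are $O(L^{-2})$. By regularity, its integral against $B$ is $O(\omega/L)$. Finally, $\int\bar\xi_t-\int\bar\xi=O(1)$, so (12) shows that the last term of $E_t$ changes by $O(\sqrt N\omega/\sqrt L)$. Therefore, uniformly on $\mathcal S$,
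$$
E_t+E_{-t}-2E_0=O\big(N/L+\sqrt N\omega/\sqrt L\big)=o(1).
$$

Let $F$, with values in $[0,1]$, be a Lipschitz function of the restriction of $\xi$ to a fixed compact interval. On such an interval, $\bar\xi_t(\cdot+t)=\bar\xi$ for large $n$. Put $\mathcal F(B)=\log\tilde\Pi_B(\mathcal O)$. The Cauchy–Schwarz inequality gives
$$
\sqrt{\Pi_{B_t}[F(\xi(\cdot+t))]\;\Pi_{B_{-t}}[F(\xi(\cdot-t))]}\ \ge\ e^{-(Y'-Y)/2}\big(\Pi_B[F(\xi)]-o(1)\big),\tag{14}
$$
where $Y'=\mathcal F(B_t)-\mathcal F(B)$ and $Y=\mathcal F(B)-\mathcal F(B_{-t})$.

Taking $F=1$ shows that $Y'-Y\ge-o(1)$ on the event described at (12). On that event we also have $|Y|,|Y'|\le\log^3n$, by (10) and because $\mathcal E$ has high probability under all three measures. Given $\mathcal X$, the variables $Y$ and $Y'$ have the same law. After truncating both at $\pm\log^3n$, their difference has mean zero and its negative part has mean $o(1)$. Hence $Y'-Y\to0$ in probability.

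Now bound the geometric mean in (14) by the arithmetic mean, take expectations, and pass to the limit. The function $\varphi(t)=\mathbb EF(\xi_\infty(\cdot+t))$ satisfies $\varphi(t)+\varphi(-t)\ge2\varphi(0)$. Replacing $F$ by $1-F$ gives equality. Applying this to translates of $F$ shows that $\varphi$ is midpoint affine. It is bounded, and therefore constant. Thus $\xi_\infty$ is stationary.

**Step 3: every limit is a lattice.** On the gap $[u_j,u_{j+1}]$ of $\xi_\infty$, write
$$
\xi_\infty(u)=d_j^2\,\Xi\big((u-u_j)/d_j\big)+\ell_j(u),
$$
with $\ell_j$ affine. On $[0,1]$, the function $\Xi$ is orthogonal to affine functions and $\int\Xi^2=1/720$. Hence
$$
e_j:=180\int_{u_j}^{u_{j+1}}\xi_\infty^2+1-\frac54d_j=\frac{d_j^5-5d_j+4}4+180\int_{u_j}^{u_{j+1}}\ell_j^2\ \ge0,
$$
with equality only if $d_j=1$ and $\ell_j=0$.

Each knot of $\xi_\infty$ is a limit of large atoms, so Lemma 5 passes to the limit for the knots in $(-R,R)$. Letting $R\to\infty$ gives $\sum_je_j\le C$ almost surely. A stationary random measure with bounded total mass vanishes, so $\sum_je_j\delta_{u_j}=0$. Thus $\xi_\infty=\Xi(\cdot-U)$, and stationarity forces $U$ to be uniform modulo one.

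**Step 4: the data determine the position of the lattice.** Let $\psi$ be smooth and compactly supported with $\int\psi=0$, and put $T=\int\xi\psi$. Adding $z\psi\,du$ to $dB$ multiplies $\tilde\Pi_B$ by $e^{z\sqrt NT}$. Gaussian integration by parts gives
$$
\sqrt N\,\mathbb E\,\mathrm{Cov}_{\Pi_B}(\arctan T,T)=\mathbb E\Big[\Pi_B[\arctan T]\int\psi\,dB\Big]\le C .
$$
If $T_1,T_2$ come from two independent draws from $\Pi_B$, the covariance is the conditional mean of $\frac12(T_1-T_2)(\arctan T_1-\arctan T_2)$. Since $N\to\infty$, tightness gives $T_1-T_2\to0$ in probability. In any joint limit, the two draws therefore differ by a constant. Both are translates of $\Xi$, so they coincide.

The same conclusions hold for the true posterior, by Step 1. Let $\mathsf d$ be a bounded metric for locally uniform convergence. Choose $U_n\in[-\frac12,\frac12]$ measurably to minimize the posterior mean of $\mathsf d(\xi,\Xi(\cdot-U_n))$. Comparing with the translate of $\Xi$ nearest to a second posterior draw shows that this minimum tends to zero in mean. Step 3 then shows that $U_n$ is asymptotically uniform. This proves the first assertion.

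If $0$ is the mode, then $\{\phi(hu)-\phi_0(0)\}/(\kappa h^2)$ is concave in $u$ and locally uniformly close to $\Xi(u-U_n)-u^2/2$. The latter is the linear interpolant of $\frac1{12}-\frac{u^2}2$ on $U_n+\mathbb Z$. Its maximum is at $U_n$, and is uniformly well separated when $|U_n|$ stays away from $\frac12$. This proves the second assertion. ∎

### 4.4 Proofs of the corollaries

On the scales of Theorem 1, the posterior median is $Z_{i,n}+o_P(1)$, the endpoints of the credible interval are $Z_{i,n}\pm\sigma z_\alpha+o_P(1)$, and the true value is zero. Corollary 1 follows.

In Theorem 2, all fixed posterior quantiles of $\{f(x_0)/f_0(x_0)-1\}/(\kappa h^2)$ equal $\Xi(-U_n)+o_P(1)$. Those of $\{m(f)-x_0\}/h$ equal $U_n+o_P(1)$. Neither limit law has an atom at zero, which proves the coverage statements in Corollary 2.

Finally, the hypotheses of Theorem 2 hold at every $x$ in a neighbourhood of $x_0$. For each such $x$, with probability tending to one under the joint law of the data and the draw,
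$$
\int_{x-Ch}^{x+Ch}(\sqrt f-\sqrt{f_0})^2\ge ch^5,
$$
where $c,C$ do not depend on $x$. By Fubini's theorem and dominated convergence, this holds for a set of $x$ of at least half the measure of the neighbourhood, with probability tending to one. Integrating over $x$ gives $d_H^2(f,f_0)\ge ch^4$. ∎

## 5 Technical results

### 5.1 Proof of Lemma 1

Fix $\varepsilon>0$. The function $\phi_0$ is a countable infimum of affine majorants, and $f_0$ has exponential tails [7, Lemma 1]. Hence some finite minimum $w\ge\phi_0$ of affine functions satisfies $\int e^w\le e^\varepsilon$. We may assume that $w$ has a knot near $x_0$.

Up to a constant, $w$ has the form (1) on $[a_n,b_n]$. Its parameters are $\gamma_1^*=O(n^{2/5})$, a bounded $\gamma_2^*$, and a measure $\sum_jp_j^*\delta_{u_j}$ with a fixed number of atoms, all bounded away from zero. Let $A_j$ be an interval of length $1/n$ around $u_j$. Suppose that
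$$
|P(A_j)-p_j^*|\le1/n\ \text{ for all }j,\qquad|\gamma_i-\gamma_i^*|\le1/n\ \text{ for }i=1,2 .
$$
Then $W-w$ is constant up to $o(1)$, so $f\ge e^{-2\varepsilon}f_0$ on $[a_n,b_n]$.

Represent the Dirichlet vector by independent gamma variables, whose shapes lie between $n^{-C}$ and $H_n(\mathbb R)$. This shows that the displayed event has prior probability at least
$$
\exp\{-C(1+H_n(\mathbb R))\log n-Cn^{1/10}\}=e^{-o(n)}.
$$
By (P1), all observations lie in $[a_n,b_n]$ with probability tending to one. On this event, $\int\prod_i(f/f_0)(X_i)\,d\Pi\ge e^{-3\varepsilon n}$.

By Hoeffding's inequality, the complement of a weak neighbourhood of $f_0$ can be tested with exponentially small errors. As $\varepsilon$ is arbitrary, Schwartz's argument [10, Chapter 6] gives weak posterior consistency. Weak convergence of log-concave densities to $f_0$ implies almost everywhere convergence of the densities [7, Proposition 2]. Concavity then gives locally uniform convergence of their logarithms. ∎

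### 5.2 Proof of Proposition 1

We use the original units. If $A$ is an interval of length $\delta$ and $A'$ is the concentric interval of length $3\delta$, then concavity of $\phi$ and boundedness of $k$ give
$$
\sup_A(|v|+\delta|v'|)\le C\Big(\frac1\delta\int_{A'}|v|+\delta^2\Big).\tag{15}
$$

**Lemma 6.** *There is a constant $A_0$ with the following property. Assume (3). Let $h\le\delta\le1$ and $w=A_0\delta\vee\ell$, and let $I\subset V$ have length at least $4w$. Condition on $\phi$ outside $I$, and suppose that $|v|\le\delta^2$ and $|v'|\le\delta$ at both endpoints of $I$. With conditional probability at least $1-n^{-10}$,*
$$
\int_Iv^2\le C\mathcal B,\qquad\mathcal B:=|I|h^4+\delta^5+\delta^2\ell^3 .
$$

*Proof.* Divide $I$ into $q$ equal cells $I_j=(t_{j-1},t_j]$ with length in $[h/2,h]$. Put
$$
\theta_j=M\int_{I_j}\eta\asymp\theta,\qquad s_j^0=\int_{I_j}k\asymp h,\qquad g_j=\theta_j/s_j^0 .
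$$
Let $Q=Q_g$, where $g=g_j$ on $I_j$. Under $Q$, the masses $s_j=\mu(I_j)$ are independent gamma variables with means $s_j^0$. They are independent of the barycentres $u_j$ of the measures $\mu|_{I_j}$.

*The energy.* We have $s_j=s_j^0-v'(t_j)+v'(t_{j-1})$. By (G1) and summation by parts, the conditional law is proportional to $e^{-\tilde{\mathcal H}}Q^{\mathbf z}$, where
$$
\tilde{\mathcal H}=\mathcal H_I-\sum_{j<q}(g_{j+1}-g_j)v'(t_j).
$$
By (2), $|g_{j+1}-g_j|\le CMh^\nu\le Cnh^4$. Integrate by parts on each cell and use (3). The last sum and $\int_Iv\,dG$ are then both bounded in absolute value by
$$
Cnh^3\sum_j\sup_{I_j}(|v|+h|v'|)\le Cn\Big(h^2\int_I|v|+|I|h^4+h^3\delta^2\Big).
$$
Here we used (15), extending $\phi$ beyond $I$ by its tangents. Concavity and the boundary conditions also give $|v|\le C$ on $I$. Therefore
$$
cn\int_Iv^2-Cn\mathcal B\le\tilde{\mathcal H}\le Cn\int_Iv^2+Cn\mathcal B.\tag{16}
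$$

*The total mass of $Q^{\mathbf z}$.* For large $A_0$ we have $\mu(I)\ge c|I|$, so some $s_j$ is at least $ch$. At such values its gamma density is at most $n^C$.

The density of $u_j$ is also at most $n^C$. Indeed, condition on the stick-breaking weights and on all atom locations except that of the heavier of the first two atoms. If that atom has weight $p$, the conditional density is at most $C/(hp)$. Since $\mathbb P(p<x)\le C(1+\theta)^2x^2$, we have $\mathbb E[1/p]\le C(1+\theta)$.

Conditioning on the other cells and summing over $j$ now shows that the density of $\mathbf z_I$ is at most $n^C$ at $\mathbf z$. That is, $Q^{\mathbf z}$ has total mass at most $n^C$.

*A set of good configurations.* Let $\psi$ be the $C^1$ function on $I$ that equals $-\kappa h^2/24$ outside the two end layers of width $w$, is cubic on each layer, and matches $v$ and $v'$ at the endpoints. On the layers,
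$$
|\psi|\le C\delta w,\qquad|\psi''|\le C\delta/w\le C/A_0 .
$$
Hence $\phi_0+\psi$ is strongly concave if $A_0$ is large. Let $\phi^*$ be the minimum of its tangents at $t_0,\dots,t_q$. It has one knot $u_j^*$ in each cell, at the barycentre of $-(\phi_0+\psi)''$ on that cell.

Put $\epsilon=1/\log n$ if $\rho<1/5$, and $\epsilon=C_1\theta^{-1/2}$ with $C_1$ large if $\rho>1/5$. Put $\epsilon_j=\epsilon+h^\nu$, increased by $\delta/w$ for cells within distance $2h$ of a layer. Let $\bar\phi$ be obtained from $\phi$ by replacing each $\mu|_{I_j}$ with $s_j\delta_{u_j}$. It has the same value and slope as $\phi$ at every $t_j$. Define $\mathcal A$ by the following conditions:

1. $|u_j-\mathbb E_Qu_j|\le\epsilon h$ for all $j$. If $\rho<1/5$, one atom also carries a fraction at least $1-\epsilon$ of each $s_j$.
2. $|\bar\phi(u_j)-\phi^*(u_j)|\le\epsilon h^2$ for $1<j<q$.

Condition 1 has probability at least $c\epsilon$ for each cell. If $\rho>1/5$, this follows from Chebyshev's inequality and $\operatorname{Var}u_j\le h^2/(1+\theta_j)$. If $\rho<1/5$, the first stick-breaking weight exceeds $1-\epsilon/2$ with probability tending to one, and it suffices to restrict the location of that atom.

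Under condition 1, $|u_j-u_j^*|\le C\epsilon_jh$. So $\phi^*(u_j)$ is within $C\epsilon_jh^2$ of both tangents that meet at $u_j^*$. The values $\bar\phi(u_1)$ and $\bar\phi(u_q)$ lie on the two boundary tangents. Comparing slopes, every choice of values in condition 2 corresponds to masses $s_j=s_j^0(1+O(\epsilon_j))$. For large $A_0$ and $n$, these lie in $[s_j^0/2,3s_j^0/2]$.

For $|x|\le\frac12$, the gamma density of $s_j$ at $s_j^0(1+x)$ is at least $ch^{-1}(\theta\wedge1)e^{-C\theta x^2}$. By (G4),
$$
Q^{\mathbf z}(\mathcal A)\ge h^{-3}\{c\epsilon^2(\theta\wedge1)\}^q\exp\Big(-C\theta\sum_j\epsilon_j^2\Big).\tag{17}
$$
Now
$$
\theta\sum_j\epsilon_j^2\le Cq(1+\theta h^{2\nu})+CM\delta^2/w .
$$
Since $M\asymp n\ell^4$ and $w\ge\ell$, (2) and (17) give $Q^{\mathbf z}(\mathcal A)\ge e^{-Cn\mathcal B}$.

On $\mathcal A$ we have $|v|\le|\psi|+Ch^2$, so $\int_Iv^2\le C\mathcal B$. By (16), the conditional probability that $\int_Iv^2>C'\mathcal B$ is at most $n^C\exp\{-(cC'-C)n\mathcal B\}$. Since $n\mathcal B\ge c\log n$, this is at most $n^{-10}$ for large $C'$. ∎

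*Proof of Proposition 1.* Apply Lemma 6 to $V$ with $\delta=\delta_0$. Apply it also to all subintervals with endpoints in $n^{-1}\mathbb Z$, and all $\delta\in\{h,2h,4h,\dots\}$. With probability at least $1-n^{-5}$, its conclusion holds in every one of these cases in which its hypotheses hold. In particular, $\int_Vv^2\le C\delta_0^5+o(1)$.

Fix $|x|\le r_0$ and put $E(r)=\int_{x-r}^{x+r}v^2$. We claim that, for a small constant $c_1$ and a large constant $C_2$, the conditions $E(2r)\le c_1(2r)^5$ and $C_2(h\vee\ell)\le r\le r_0$ imply
$$
E(r)\le2^{-7}E(2r)+C(rh^4+\ell^6/r).\tag{18}
$$

To see this, put $\delta_1=(E(2r)/r+h^4)^{1/4}$. The ratio $\delta_1/r$ is small when $c_1$ and $1/C_2$ are small. Each of $[x-2r,x-r]$ and $[x+r,x+2r]$ contains an interval of length $\delta_1$ on which the average of $v^2$ is at most $2\delta_1^4$. By (15), its middle third contains a grid point where $|v|\le C\delta_1^2$ and $|v'|\le C\delta_1$. Apply Lemma 6 between these two points, with $\delta\asymp\delta_1$. For every $a>0$, this gives
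$$
E(r)\le C(rh^4+\delta_1^5+\delta_1^2\ell^3)\le C\Big\{rh^4+\Big(\frac{\delta_1}r+a\Big)\big(E(2r)+rh^4\big)+\frac{\ell^6}{ar}\Big\}.
$$
Choosing $a$, $c_1$ and $1/C_2$ small proves (18).

After increasing $C_2$ if necessary, (18) implies $E(r)\le c_1r^5$, so the argument can be iterated. The hypothesis holds at $r=r_0$ if $\delta_0$ is small. We conclude that
$$
E(r)\le C(rh^4+\ell^6/r+r^7),\qquad C_2(h\vee\ell)\le r\le r_0 .
$$
If $\rho<1/5$, take $r=C_2h$ and apply (15) with $\delta\asymp h$. If $\rho>1/5$, take $r=n^a\ell$ with $a>0$ small. Then $E(r)\le n^{-c}\ell^5$, and (15) with $\delta=n^{-c/5}\ell$ completes the proof. ∎

### 5.3 Proofs of Lemmas 4 and 5

*Proof of Lemma 4.* We use rescaled units. Put $C_3=4C_*+4$, and let $I\subset\mathcal W$ be an interval of length at most $C_3$. We claim that there is $c_4\in(0,1)$ such that, for every $\varphi\ge0$ vanishing on $(c_4/|I|,\infty)$,
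$$
\Pi_B\Big[1_{\mathcal E}\sum\nolimits'\varphi(s_i)\Big]\le C\theta^{1/2}\int_0^\infty\varphi(s)\,\frac{ds}s.\tag{19}
$$
The sum runs over all atoms in $I$ except the heaviest.

Merge an atom $(u_1,s_1)$ counted in the sum with the heaviest atom $(u_2,s_2)$. That is, replace the pair by one atom $(u,s)$ with
$$
s=s_1+s_2,\qquad su=s_1u_1+s_2u_2 .
$$
This preserves $\mathbf z_I$. It changes $\xi$ by a tent function of height at most $s_1|I|\le c_4$. On $\mathcal E$, it therefore changes $\mathcal H$ by at most $Cc_4\beta$, which is at most $\beta/2$ for small $c_4$.

Apply (G3) to both atoms and change variables from $(u_2,s_2)$ to $(u,s)$. We have
$$
\frac{du_2\,ds_2}{s_2}=\frac{s^2}{s_2^2}\,\frac{du\,ds}s\le4\,\frac{du\,ds}s .
$$
Now apply (G3) in reverse to $(u,s)$. This is the heaviest atom of the merged configuration in $I$, so no configuration is counted twice. The remaining integral over $(u_1,s_1)$ is at most $C\theta e^{\beta/2}\int\varphi(s)\,ds/s$, which proves (19).

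Cover $\mathcal W$ by $O(L)$ intervals of length $C_3$, and take
$$
\varphi(s)=(ns\wedge1)\,1\{s\le c_4/C_3\}.
$$
The right side of (19) is $O(\theta^{1/2}\log n)=O(n^{-c})$. With probability tending to one, the sum is therefore less than one in every interval of the cover. So, apart from the heaviest atom, no atom has mass in $[1/n,c_4/C_3]$, and the small atoms in each interval have total mass less than $1/n$.

On $\mathcal E$, every interval of length $C_3$ has mass at least two. Its heaviest atom must then have mass greater than $c_4/C_3$. This gives the lower bound on masses, the upper bound on gaps and the bound on the small atoms.

On $\mathcal E$, all masses are at most $2C_*$. Finally, apply (19) with $\varphi=1_{[1/n,2C_*]}$ to $O(L)$ half-overlapping intervals of length $c_4/(2C_*)\wedge1$. With probability tending to one, none contains two large atoms. This gives the lower bound on gaps. ∎

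*Proof of Lemma 5.* Use the construction in Lemma 6 on $I=(-Rh,Rh]$, with $2R$ cells of length $h$ and $\delta=Ch$. Its boundary conditions hold on $\mathcal S$, and its layers cover a number of cells that does not depend on $R$. Since $B$ is regular and $\theta\to0$,
$$
\tilde{\mathcal H}=180\beta\int_{-R}^R\xi^2+o(\beta)
$$
whenever $|\xi|+|\xi'|$ is bounded on $[-R,R]$.

On $\mathcal A$, the function $\xi$ and its derivative are bounded. Away from the layers, $\xi(u)=\Xi(u-\frac12)+o(1)$, since the tangents to $-u^2/2-1/24$ at the integers give exactly this error. Thus $180\int_{-R}^R\xi^2\le R/2+C$ on $\mathcal A$. By (17),
$$
\int e^{-\tilde{\mathcal H}}\,dQ^{\mathbf z}\ge\exp\{-\beta(\tfrac52R+C+o(1))\},\tag{20}
$$
where $C$ does not depend on $R$.

Now consider configurations with $\mathcal N_R=j$ that contain an atom of rescaled mass at least $c_*$. Apply (G3) to such an atom, and solve for its location and mass from $\mathbf z$. The Jacobian is its mass. Under $Q$, the number of large atoms is Poisson with mean at most $CR\theta\log n$. The $Q^{\mathbf z}$-measure of these configurations is therefore at most
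$$
n^C(CR\theta\log n)^{j-1}\le\exp\{-\beta(j-C-o(1))\},
$$
where the constant in the last exponent does not depend on $R$.

On $\mathcal S$ we have $j\le CR$. Sum over $j$ and divide by (20). The probability that $\mathcal S$ occurs and $180\int_{-R}^R\xi^2+\mathcal N_R>\frac52R+C'$ is at most $\exp\{-\beta(C'-C-o(1))\}$. This tends to zero for large $C'$, and Lemma 4 completes the proof. ∎
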